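\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathsf D}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Zero-Sums of Distinct Lengths]{Zero-Sums of Distinct Lengths in $p$-Groups of Large Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite abelian group $G$, let $\disc(G)$ be the least integer such that every sequence over $G$ of at least this length has two nontrivial zero-sum subsequences of different lengths. Girard asked for the value of $\disc(G)$. Among $p$-groups, the answer is known for elementary $2$-groups and for groups of rank at most $p$, where it is $\D(G)+\exp(G)$. We treat $p$-groups of arbitrary rank. For $p$ odd, $G=C_p^r$ and $t=\lfloor\log_p\D(G)\rfloor$, we show that
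$$\disc(G)=\D(G)+t(p-1)+1$$
whenever $r\geq 2\frac{p^t-1}{p-1}-t$. For each $t$, this covers all but a proportion less than $\frac1{p-1}$ of the ranks, and for the other ranks we determine $\disc(G)$ to within $p-1$. We also determine the related constant $\disc_\ell(C_p^r)$, which forces a zero-sum of length different from $\ell$, for every $\ell\leq\frac12(\D(G)+1)$. Both results come from an upper bound that is valid for all finite abelian $p$-groups and is attained in every exponent. For $p$-groups of fixed exponent and large rank $r$, it follows that $\disc(G)-\D(G)$ has order of magnitude $\log r$.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

We follow the usual conventions for sequences over abelian groups, as in \cite{GG-survey} \cite{GHK}, and first recall the few that we need.

\subsection*{Notation}
For integers $x$ and $y$, we write $[x,y]$ for the set of integers $z$ with $x\leq z\leq y$. For $n\geq 1$, we let $(x)_n\in[0,n-1]$ denote the least nonnegative residue of $x$ modulo $n$. The letter $p$ always denotes a prime, $\mathsf v_p$ is the $p$-adic valuation, and $\phi$ is Euler's function. For $t\geq 0$, we set
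$$\theta_t=\frac{p^t-1}{p-1},$$
which is the number of one-dimensional subspaces of $\F_p^t$. A \textbf{linear form} on $\Z^s$ is a homomorphism $\Z^s\rightarrow\Z$.

Let $G$ be a finite abelian group, written additively, with exponent $\exp(G)$. We write $C_n$ for a cyclic group of order $n$, and we allow $n=1$. A \textbf{sequence} over $G$ is a finite unordered list
$$S=g_1\bdot\ldots\bdot g_N$$
of elements of $G$, and $|S|=N$ is its length. The symbol $g^{[k]}$ stands for $k$ copies of $g$. Subsequences correspond to subsets $I\subseteq[1,N]$, and we put $\sigma(I)=\sum_{i\in I}g_i$. The subsequence is \textbf{nontrivial} if $I\neq\emptyset$ and \textbf{zero-sum} if $\sigma(I)=0$. For $\ell\geq 1$, we call $S$ \textbf{$\ell$-uniform} if each of its nontrivial zero-sum subsequences has length $\ell$.

\subsection*{Background}
The Davenport constant $\D(G)$ is the least integer such that every sequence over $G$ of at least this length has a nontrivial zero-sum subsequence. For a $p$-group $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$, Olson \cite{Olson} proved that
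\begin{equation}\label{olson}
\D(G)=1+\sum_{i=1}^r(n_i-1).
\end{equation}

Once a sequence is long enough to have zero-sum subsequences, one may ask how varied their lengths must be. The question goes back to a conjecture of Graham on sequences of length $p$ over $C_p$, studied by Erd\H os and Szemer\'edi \cite{ES} and proved for all cyclic groups by Gao, Hamidoune and Wang \cite{GHW}. Girard \cite{Girard} took it up for general groups and posed the following problem.

\begin{problem}\label{prob}
For a finite abelian group $G$, determine the least integer $\disc(G)$ such that every sequence over $G$ of length at least $\disc(G)$ has two nontrivial zero-sum subsequences of distinct lengths.
\end{problem}

Gao, Li, Zhao and Zhuang \cite{GLZZ} refined the problem by fixing the length to be avoided. They let $\disc_\ell(G)$ be the least integer such that every sequence over $G$ of at least this length has a nontrivial zero-sum subsequence of length different from $\ell$. Thus $\disc_\ell(G)-1$ is the maximal length of an $\ell$-uniform sequence. Every nontrivial zero-sum sequence has a nontrivial zero-sum subsequence of length at most $\D(G)$, so $\disc_\ell(G)=\D(G)$ for $\ell>\D(G)$. Since $\disc_\ell(G)\geq\D(G)$ for all $\ell$, we have
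\begin{equation}\label{max}
\disc(G)=\max\{\disc_\ell(G):\;\ell\in[1,\D(G)]\}.
\end{equation}

Problem \ref{prob} was solved by Gao, Zhao and Zhuang \cite{GZZ} for groups of rank at most two, for certain groups of large exponent, and for elementary $2$-groups. It was solved in \cite{GLZZ} for $p$-groups of rank at most $p$, and the same paper determines $\disc_\ell(G)$ for cyclic groups, for $C_2\oplus C_{2n}$ and for elementary $2$-groups. For the groups of small rank in this list, the answer to Problem \ref{prob} is $\D(G)+\exp(G)$. Elementary $2$-groups are special because their zero-sum subsequences form a binary linear code, so that uniform sequences correspond to constant weight codes. For odd $p$, the zero-sum subsequences have no such linear structure, and to our knowledge $\disc(C_p^r)$ has not been determined in large rank.

We show that $\disc_\ell(G)$ is controlled by the power of $p$ that divides $\ell$. Our first theorem is an upper bound with no restriction on the rank.

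\begin{theorem}\label{thm-upper}
Let $G$ be a nontrivial finite abelian $p$-group, write $\exp(G)=pm$, and let $\ell\geq 1$.
\begin{itemize}
\item[1.] If $m\nmid\ell$, then $\disc_\ell(G)\leq\D(G)+p^{\mathsf v_p(\ell)}$.
\item[2.] If $\ell=mup^t$ with $t\geq 0$ and $p\nmid u$, then
$$\disc_\ell(G)\leq\D(G)+m\big(t(p-1)+1\big).$$
\end{itemize}
\end{theorem}

Our second theorem shows that the bound in Item 2 is attained for every choice of $p$, $m$, $u$ and $t$.

\begin{theorem}\label{thm-exact}
Let $G$ be a nontrivial finite abelian $p$-group, write $\exp(G)=pm$, and let $\ell=mup^t\geq 1$ with $t\geq 0$ and $p\nmid u$. Set
$$r_0=2u\theta_t-t+\Big\lceil\frac{u-1}{p-1}\Big\rceil.$$
If $G$ has a direct summand isomorphic to $C_m^{t+1}\oplus C_{pm}^{r_0}$, then
$$\disc_\ell(G)=\D(G)+m\big(t(p-1)+1\big).$$
\end{theorem}

For elementary $p$-groups, we have $m=1$, and the hypothesis only asks that the rank be at least $r_0$. This gives our main applications.

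\begin{corollary}\label{cor-ell}
Let $G=C_p^r$ with $r\geq 1$. If $1\leq\ell\leq\frac12(\D(G)+1)$, then
$$\disc_\ell(G)=\D(G)+(p-1)\mathsf v_p(\ell)+1.$$
\end{corollary}

\begin{corollary}\label{cor-elementary}
Let $p$ be odd, let $G=C_p^r$ with $r\geq 1$, and let $t=\lfloor\log_p\D(G)\rfloor$, so that $r\in[\theta_t,\theta_{t+1}-1]$.
\begin{itemize}
\item[1.] If $r\geq 2\theta_t-t$, then $\disc(G)=\D(G)+t(p-1)+1$.
\item[2.] In all cases,
$$\D(G)+(t-1)(p-1)+1\leq\disc(G)\leq\D(G)+t(p-1)+1.$$
\end{itemize}
\end{corollary}

The case $t=1$ of Corollary \ref{cor-elementary} is the known range $r\leq p$. The case $t=2$ gives
$$\disc(C_p^r)=\D(C_p^r)+2p-1\quad\mbox{ for $r\in[2p,p^2+p]$}.$$
For example, $\disc(C_3^6)=18$, whereas $\D(C_3^6)+\exp(C_3^6)=16$. We do not obtain the exact value in every rank. Of the $p^t$ ranks in $[\theta_t,\theta_{t+1}-1]$, the first $\theta_t-t$ are not covered by Item 1. They form a proportion less than $\frac1{p-1}$, and for them we only have the bounds of Item 2.

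For $p$-groups in general, we obtain a sharp upper bound, together with the order of magnitude of $\disc(G)-\D(G)$ when the exponent is fixed.

\begin{corollary}\label{cor-general}
Let $G$ be a nontrivial finite abelian $p$-group of exponent $q$, and let $j=\lfloor\log_p(\D(G)/q)\rfloor$. Then
$$\disc(G)\leq\D(G)+q+j\phi(q).$$
For every odd prime power $q>1$ and every $j\geq 0$, equality holds for some group with these values of $q$ and $j$.
\end{corollary}

\begin{corollary}\label{cor-log}
Let $G$ be a finite abelian $p$-group of exponent $q=p^a>1$ and rank $r\geq 2a$. Then
$$(p-1)\Big\lfloor\log_p\frac{r}{2a}\Big\rfloor\leq\disc(G)-\D(G)\leq q+\phi(q)\log_pr.$$
\end{corollary}

Both proofs draw on ideas from coding theory. Girard \cite{Girard} studied $p$-groups by polynomial arguments modulo $p$. For Theorem \ref{thm-upper}, we work modulo higher powers of $p$, in the spirit of Ward's bound for divisible codes \cite{Ward}. For Theorem \ref{thm-exact}, we start from the simplex code with each coordinate accompanied by its negative. Batyrev and Hofscheier \cite{BH} studied such codes, as codes of constant age, in connection with lattice simplices. We adjoin a suitable coset of this code, which supplies the last term needed for equality. A multiplicative step then passes from exponent $p$ to exponent $pm$.

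\section{Preparatory Lemmas}

This section contains a congruence for zero-sum subsequences and a method for building uniform sequences. Besides \eqref{olson}, the only outside result we need is the following theorem of Weisman \cite{Weisman}. For $n$ prime, it is a congruence of Fleck. See also Wilson \cite{Wilson}.

\begin{theirtheorem}\label{thm-weisman}
Let $n>1$ be a power of $p$, let $k\geq n/p$, and let $c\in\Z$. Then
$$\sum_{\substack{i\in[0,k]\\ i\equiv c\bmod n}}(-1)^i\binom ki\equiv 0\pmod{p^{\lfloor(k-n/p)/\phi(n)\rfloor}}.$$
\end{theirtheorem}

We write the elements of the group ring $\Z[G]$ as $\sum_{g\in G}c_gX^g$. The first lemma is a known consequence of Theorem \ref{thm-weisman} (compare \cite{CS} \cite{Wilson}), and we include its short proof.

\begin{lemma}\label{lem-ideal}
Let $G$ be a finite abelian $p$-group of exponent $q>1$, let $j\geq 0$, and let $g_1,\ldots,g_k\in G$ with $k\geq\D(G)+j\phi(q)$. Then
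$$\prod_{i=1}^k(1-X^{g_i})\in p^{j+1}\Z[G].$$
\end{lemma}

\begin{proof}
Let $(e_1,\ldots,e_r)$ be a basis of $G$, with $e_i$ of order $n_i>1$. Each $1-X^g$ lies in the ideal generated by $1-X^{e_1},\ldots,1-X^{e_r}$. It therefore suffices to treat a product
$$\prod_{i=1}^r(1-X^{e_i})^{k_i}\quad\mbox{ with }\quad k_1+\ldots+k_r=k.$$
Set $j_i=\max\{0,\lfloor(k_i-n_i/p)/\phi(n_i)\rfloor\}$. Theorem \ref{thm-weisman} gives $(1-X^{e_i})^{k_i}\in p^{j_i}\Z[G]$, while the definition of $j_i$ gives
$$k_i\leq\frac{n_i}p+(j_i+1)\phi(n_i)-1\leq n_i-1+j_i\phi(q).$$
Summing over $i$ and using \eqref{olson}, we obtain
$$\D(G)+j\phi(q)\leq k\leq\D(G)-1+(j_1+\ldots+j_r)\phi(q).$$
Hence $j_1+\ldots+j_r\geq j+1$, as required.
\end{proof}

Next we weight each zero-sum subsequence by a polynomial in its length.

\begin{lemma}\label{lem-congruence}
Let $G$ be a finite abelian $p$-group of exponent $q>1$, let $j,\,k\geq 0$, and let $f\in\mathbb Q[x]$ be a polynomial of degree at most $k$ with $f(\Z)\subseteq\Z$. If $S=g_1\bdot\ldots\bdot g_N$ is a sequence over $G$ with $N\geq\D(G)+j\phi(q)+k$, then
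$$\sum_{\substack{I\subseteq[1,N]\\ \sigma(I)=0}}(-1)^{|I|}f(|I|)\equiv 0\pmod{p^{j+1}},$$
where the sum includes $I=\emptyset$.
\end{lemma}

\begin{proof}
The polynomial $f$ is an integer combination of the polynomials $\binom xh$ with $h\in[0,k]$, so we may assume $f(x)=\binom xh$. The sum is then
$$\sum_{\substack{J\subseteq[1,N]\\ |J|=h}}\;\;\sum_{\substack{J\subseteq I\subseteq[1,N]\\ \sigma(I)=0}}(-1)^{|I|}.$$
For fixed $J$, the inner sum is the coefficient of $X^0$ in
$$(-1)^hX^{\sigma(J)}\prod_{i\in[1,N]\setminus J}(1-X^{g_i}).$$
This product has $N-h\geq\D(G)+j\phi(q)$ factors, so Lemma \ref{lem-ideal} shows that all its coefficients are divisible by $p^{j+1}$.
\end{proof}

The last lemma turns an identity between residues into a uniform sequence. It also contains the multiplicative step. When $m>1$, the summands $C_m$ force every zero-sum subsequence to consist of blocks of $m$ equal terms. As a result, the common length and the excess over $\D(G)$ are both multiplied by $m$.

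\begin{lemma}\label{lem-build}
Let $n>1$ and $m\geq 1$ be powers of $p$, let $s,\ell,b_1,\ldots,b_s\geq 1$, let $r\geq 0$, and set $B=[0,b_1]\times\ldots\times[0,b_s]$. Suppose $\mu_1,\ldots,\mu_r$ are linear forms on $\Z^s$ such that
\begin{equation}\label{identity}
\sum_{i=1}^sx_i+\sum_{k=1}^r(\mu_k(x))_n=\ell\quad\mbox{ for all nonzero $x=(x_1,\ldots,x_s)\in B$}.
\end{equation}
If $G$ is a finite abelian $p$-group with a direct summand isomorphic to $C_m^s\oplus C_{mn}^r$, then
$$\disc_{m\ell}(G)\geq\D(G)+m(b_1+\ldots+b_s).$$
\end{lemma}

\begin{proof}
Write
$$G=\langle f_1\rangle\oplus\ldots\oplus\langle f_s\rangle\oplus\langle e_1\rangle\oplus\ldots\oplus\langle e_r\rangle\oplus K,$$
where each $f_i$ has order $m$ and each $e_k$ has order $mn$. Let $R$ be a sequence over $K$ of length $\D(K)-1$ with no nontrivial zero-sum subsequence. Write $\mu_k(x)=\sum_{i=1}^sa_{ki}x_i$, set $g_i=f_i-\sum_{k=1}^ra_{ki}e_k$ for $i\in[1,s]$, and define
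$$S=g_1^{[mb_1+m-1]}\bdot\ldots\bdot g_s^{[mb_s+m-1]}\bdot e_1^{[mn-1]}\bdot\ldots\bdot e_r^{[mn-1]}\bdot R.$$
Should two of the displayed elements coincide, we keep their copies separate. By \eqref{olson},
$$|S|=\D(G)-1+m(b_1+\ldots+b_s),$$
so it suffices to show that $S$ is $m\ell$-uniform.

Consider a nontrivial zero-sum subsequence $T$ of $S$. Projecting to $K$ shows that $T$ has no term from $R$. Let $T$ have $y_i$ copies of $g_i$ and $w_k$ copies of $e_k$. The coordinate of $f_i$ shows that $m\mid y_i$. Since $y_i\leq mb_i+m-1$, there is some $x\in B$ with $y_i=mx_i$ for all $i$. The coordinate of $e_k$ then shows that $w_k\equiv m\mu_k(x)\pmod{mn}$. Since $w_k\in[0,mn-1]$, this means $w_k=m(\mu_k(x))_n$. If $x=0$, then $T$ would be trivial. Thus $x\neq 0$, and \eqref{identity} gives
$$|T|=m\sum_{i=1}^sx_i+m\sum_{k=1}^r(\mu_k(x))_n=m\ell.\qedhere$$
\end{proof}

\section{The Main Proofs}

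We begin with the upper bound.

\begin{proof}[Proof of Theorem \ref{thm-upper}]
Let $q=pm$, so that $\phi(q)=m(p-1)$. If $m\nmid\ell$, set $k=p^{\mathsf v_p(\ell)}$ and $j=0$. If $\ell=mup^t$ with $p\nmid u$, set $k=m$ and $j=t$. In both cases, $k$ is a power of $p$ dividing $\ell$, we have $\mathsf v_p(\ell/k)=j$, and we must show that
$$\disc_\ell(G)\leq\D(G)+j\phi(q)+k.$$

Assume instead that there is an $\ell$-uniform sequence $S$ over $G$ with $|S|\geq\D(G)+j\phi(q)+k$. Apply Lemma \ref{lem-congruence} with
$$f(x)=\binom{\ell-x}{k}.$$
Every nontrivial zero-sum subsequence contributes $\pm f(\ell)=0$ to the sum, and the trivial one contributes $f(0)$. Hence
\begin{equation}\label{binomial}
\binom\ell k\equiv 0\pmod{p^{j+1}}.
\end{equation}
On the other hand,
$$\binom\ell k=\frac\ell k\prod_{i=1}^{k-1}\frac{\ell-i}{i}.$$
For $i\in[1,k-1]$, we have $\mathsf v_p(i)<\mathsf v_p(k)\leq\mathsf v_p(\ell)$, and so $\mathsf v_p(\ell-i)=\mathsf v_p(i)$. Thus $\mathsf v_p\big(\binom\ell k\big)=\mathsf v_p(\ell/k)=j$, which contradicts \eqref{binomial}.
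\end{proof}

For the lower bounds, we need systems of linear forms satisfying \eqref{identity}. Given $t\geq 0$, fix a set $\Lambda_t$ of $\theta_t$ linear forms on $\Z^t$ whose reductions modulo $p$ represent the one-dimensional subspaces of the dual of $\F_p^t$. We choose $\Lambda_t$ so that it contains the coordinate forms $y_1,\ldots,y_t$. The forms on $\F_p^t$ that vanish at a given nonzero vector make up a subspace of dimension $t-1$. Consequently, for every nonzero $y\in[0,p-1]^t$,
\begin{equation}\label{simplex}
|\{\lambda\in\Lambda_t:\;p\nmid\lambda(y)\}|=\theta_t-\theta_{t-1}=p^{t-1}.
\end{equation}

\begin{proposition}\label{prop-forms}
Let $t\geq 0$, let $u\geq 1$, and let $r_0=2u\theta_t-t+\lceil\frac{u-1}{p-1}\rceil$. Then there are linear forms $\mu_1,\ldots,\mu_{r_0}$ on $\Z^t\times\Z$ such that
$$y_1+\ldots+y_t+z+\sum_{k=1}^{r_0}(\mu_k(y,z))_p=up^t$$
for all nonzero $(y,z)\in[0,p-1]^t\times[0,1]$.
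\end{proposition}

\begin{proof}
Let $h=\lceil\frac{u-1}{p-1}\rceil$, and write $u-1=c_1+\ldots+c_h$ with all $c_i\in[1,p-1]$. Let $\mathcal L$ be the list consisting of
\begin{itemize}
\item[(a)] $u$ copies of the pair of forms $\lambda(y)$ and $-\lambda(y)-z$, for each $\lambda\in\Lambda_t$, and
\item[(b)] the forms $z,\,c_1z,\ldots,c_hz$.
\end{itemize}
This list has $2u\theta_t+h+1=r_0+t+1$ members, and the coordinate forms $y_1,\ldots,y_t,z$ are among them. Let $\mu_1,\ldots,\mu_{r_0}$ be the forms that remain after removing one copy of each coordinate form. On $[0,p-1]^t\times[0,1]$, every coordinate equals its own least residue modulo $p$. We must therefore show that
\begin{equation}\label{age}
\sum_{\mu\in\mathcal L}(\mu(y,z))_p=up^t
\end{equation}
for all nonzero $(y,z)$ in this box.

\subsection*{Case 1:} $z=0$.

Here $y\neq 0$, so $t\geq 1$, and the forms in (b) contribute nothing. A pair in (a) contributes $(\lambda(y))_p+(-\lambda(y))_p$, which is $p$ if $p\nmid\lambda(y)$ and is $0$ otherwise. By \eqref{simplex}, the sum in \eqref{age} is $u\cdot p^{t-1}\cdot p=up^t$.

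\subsection*{Case 2:} $z=1$.

Since $(x)_p+(-x-1)_p=p-1$ for every $x\in\Z$, each pair in (a) contributes $p-1$. The forms in (b) contribute $1+c_1+\ldots+c_h=u$. Thus the sum in \eqref{age} is $u\theta_t(p-1)+u=up^t$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exact}]
Apply Lemma \ref{lem-build} to the forms from Proposition \ref{prop-forms}, with $n=p$, $r=r_0$, $s=t+1$ and $(b_1,\ldots,b_s)=(p-1,\ldots,p-1,1)$. This gives
$$\disc_{mup^t}(G)\geq\D(G)+m\big(t(p-1)+1\big).$$
The reverse inequality is Theorem \ref{thm-upper}.2.
\end{proof}

It remains to derive the corollaries. We prove Corollary \ref{cor-general} before Corollary \ref{cor-elementary}, which uses it.

\begin{proof}[Proof of Corollary \ref{cor-ell}]
Write $\ell=up^t$ with $p\nmid u$. By hypothesis, $2\ell-2\leq\D(G)-1=r(p-1)$. Since $2u\theta_t=\frac{2\ell-2u}{p-1}$ is an integer, it follows that
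$$r_0=\Big\lceil\frac{2\ell-u-1}{p-1}\Big\rceil-t\leq\Big\lceil\frac{2\ell-2}{p-1}\Big\rceil\leq r.$$
Thus Theorem \ref{thm-exact} applies with $m=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-general}]
Write $q=pm$, and note that $j\geq 0$ since $\D(G)\geq q$. Let $\ell\in[1,\D(G)]$. If $m\nmid\ell$, then Theorem \ref{thm-upper}.1 gives $\disc_\ell(G)\leq\D(G)+m$. If $\ell=mup^t$ with $p\nmid u$, then $mp^t\leq\D(G)$ forces $t\leq j+1$, and Theorem \ref{thm-upper}.2 gives
$$\disc_\ell(G)\leq\D(G)+m\big((j+1)(p-1)+1\big)=\D(G)+q+j\phi(q).$$
The upper bound now follows from \eqref{max}.

Next let $q=pm$ be odd and let $j\geq 0$ be given. Set $t=j+1$ and
$$G=C_m^{t+1}\oplus C_q^{2\theta_t-t}.$$
Since $2\theta_t-t\geq\theta_t\geq 1$, this group has exponent $q$. Moreover, \eqref{olson} and $q-1\geq m(p-1)$ give
$$\D(G)\geq 1+(m-1)+\theta_t\,m(p-1)=mp^t.$$
As $p\geq 3$, we also have $2\theta_t\leq p^t-1$, whence
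$$\D(G)\leq m\big(t+1+p(p^t-1-t)\big)<mp^{t+1}.$$
Thus $\lfloor\log_p(\D(G)/q)\rfloor=t-1=j$. Theorem \ref{thm-exact} with $u=1$ shows that $\disc_{mp^t}(G)=\D(G)+q+j\phi(q)$, so the upper bound is attained.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-elementary}]
Since $\D(G)=r(p-1)+1$, the inequality $p^i\leq\D(G)$ is equivalent to $\theta_i\leq r$. Hence $t\geq 1$ and $r\in[\theta_t,\theta_{t+1}-1]$. The upper bound in both items is Corollary \ref{cor-general} with $q=p$ and $j=t-1$. If $r\geq 2\theta_t-t$, then Theorem \ref{thm-exact} with $m=1$ and $\ell=p^t$ gives the matching lower bound. In all cases, $r\geq\theta_t=p\theta_{t-1}+1\geq 2\theta_{t-1}$, so Theorem \ref{thm-exact} applies with $m=1$ and $\ell=p^{t-1}$. This gives the lower bound in Item 2.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-log}]
The upper bound follows from Corollary \ref{cor-general}, since $\D(G)\leq rq$. For the lower bound, let $t=\lfloor\log_p\frac r{2a}\rfloor$. As $\disc(G)\geq\D(G)$, we may assume $t\geq 1$. The $r$ cyclic summands of $G$ have at most $a$ different orders. Hence at least $r/a\geq 2p^t\geq 2\theta_t$ of them have the same order $n$, and $G$ has a direct summand isomorphic to $C_n^{2\theta_t-t}$.

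Consider the following $2\theta_t-t$ linear forms on $\Z^t$: the forms $-y_1,\ldots,-y_t$, together with the two forms $\pm\frac np\lambda(y)$ for each $\lambda\in\Lambda_t$ that is not a coordinate form. Let $y\in[0,p-1]^t$ be nonzero. Then $y_i+(-y_i)_n$ is $n$ if $p\nmid y_i$ and is $0$ otherwise. Likewise,
$$\Big(\frac np\lambda(y)\Big)_n+\Big(-\frac np\lambda(y)\Big)_n$$
is $n$ if $p\nmid\lambda(y)$ and is $0$ otherwise. By \eqref{simplex}, these forms satisfy \eqref{identity} with $B=[0,p-1]^t$ and $\ell=np^{t-1}$. Lemma \ref{lem-build} with $m=1$ now gives $\disc(G)\geq\D(G)+t(p-1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} V. Batyrev and J. Hofscheier, \emph{Lattice polytopes, finite abelian subgroups in $\mathrm{SL}(n,\mathbb C)$ and coding theory}, preprint, 2013.

\bibitem{CS} P. L. Clark and U. Schauz, \emph{Functional degrees and arithmetic applications I: The set of functional degrees}, J. Algebra \textbf{608} (2022).

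\bibitem{ES} P. Erd\H os and E. Szemer\'edi, \emph{On a problem of Graham}, Publ. Math. Debrecen \textbf{23} (1976).

\bibitem{GG-survey} W. Gao and A. Geroldinger, \emph{Zero-sum problems in finite abelian groups: a survey}, Expo. Math. \textbf{24} (2006).

\bibitem{GHW} W. Gao, Y. O. Hamidoune and G. Wang, \emph{Distinct length modular zero-sum subsequences: a proof of Graham's conjecture}, J. Number Theory \textbf{130} (2010).

\bibitem{GLZZ} W. Gao, Y. Li, P. Zhao and J. Zhuang, \emph{On sequences over a finite abelian group with zero-sum subsequences of forbidden lengths}, Colloq. Math. \textbf{144} (2016).

\bibitem{GZZ} W. Gao, P. Zhao and J. Zhuang, \emph{Zero-sum subsequences of distinct lengths}, Int. J. Number Theory \textbf{11} (2015).

\bibitem{GHK} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations: Algebraic, Combinatorial and Analytic Theory}, Pure and Applied Mathematics 278, Chapman \& Hall/CRC, 2006.

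\bibitem{Girard} B. Girard, \emph{On the existence of zero-sum subsequences of distinct lengths}, Rocky Mountain J. Math. \textbf{42} (2012); arXiv:0903.3458.

\bibitem{Olson} J. E. Olson, \emph{A combinatorial problem on finite abelian groups, I}, J. Number Theory \textbf{1} (1969).

\bibitem{Ward} H. N. Ward, \emph{A bound for divisible codes}, IEEE Trans. Inform. Theory \textbf{38} (1992).

\bibitem{Weisman} C. S. Weisman, \emph{Some congruences for binomial coefficients}, Michigan Math. J. \textbf{24} (1977).

\bibitem{Wilson} R. M. Wilson, \emph{A lemma on polynomials modulo $p^m$ and applications to coding theory}, Discrete Math. \textbf{306} (2006).

\end{thebibliography}

\end{document}
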